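# A Short Proof of the Kreutzer–Tazari Lower Bound for Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

*Courcelle's theorem makes $\mathrm{MSO}_2$-model checking tractable on graph classes of bounded treewidth. Kreutzer and Tazari proved a converse: under assumptions from complexity theory, the problem is intractable on subgraph-closed classes whose treewidth exceeds a power of $\log n$ in an effective way.*

*We give a short proof of this converse whose only graph-theoretic tool is Menger's theorem. It uses no grids, walls or grid-like minors, and it simulates no Turing machine. The idea is that an $\mathrm{MSO}_2$-formula can verify that two sets of vertices have the same size by guessing disjoint paths between them. The resulting reduction is deterministic and needs treewidth only linear in the length of the instance.*

## 1 Introduction

By Courcelle's theorem [Cou90], a fixed sentence of monadic second-order logic with edge set quantification ($\mathrm{MSO}_2$) can be evaluated in linear time on graphs of bounded treewidth. Kreutzer and Tazari [KT10b] showed that, for classes closed under subgraphs, the bound on the treewidth cannot be relaxed very far. Their theorem concerns classes in which graphs of large treewidth are frequent and can be constructed.

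**Definition 1.1** ([KT10b])**.** Let $f:\mathbb N\to\mathbb N$. A class $\mathcal C$ has treewidth *strongly unbounded* by $f$ if, for some $\varepsilon<1$ and some polynomial $p$, it contains graphs $G_n$, $n\in\mathbb N$, such that

1. $n\le \mathrm{tw}(G_n)\le p(n)$ and $\mathrm{tw}(G_n)>f(|G_n|)$, and
2. $G_n$ can be constructed from $n$ in time $2^{n^\varepsilon}$.

The *gap-degree* is the degree of $p$. If this holds with $f(n)=\log^c n$ for every $c\ge1$, the treewidth is *strongly unbounded polylogarithmically*.

Throughout, *subexponential time* means time $2^{O(\ell^\delta)}$ on inputs of length $\ell$, for some $\delta<1$. Such an algorithm for SAT would refute the Exponential Time Hypothesis [IPZ01].

**Theorem 1.2** (Kreutzer and Tazari [KT10b])**.** *Let $\mathcal C$ be closed under subgraphs, and suppose that $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is in XP.*

1. *If the treewidth of $\mathcal C$ is strongly unbounded by $\log^{28\gamma}n$, for some $\gamma>1$ exceeding the gap-degree, then SAT is solvable in subexponential time.*
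2. *If the treewidth of $\mathcal C$ is strongly unbounded polylogarithmically, then every problem in the polynomial-time hierarchy is solvable in subexponential time.*

We prove Part 1 as stated, and in fact with an arbitrary function in place of $\log^{28\gamma}n$. In Part 2 it matters how $\varepsilon$ and $p$ depend on $c$, and we take the hypothesis in the form in which the original proof uses it. Section 1.2 makes this precise.

Both parts follow at once from the next theorem. Here $\Sigma_j$-SAT is the truth problem for quantified CNF formulas with $j$ alternating quantifier blocks, the first existential. Thus $\Sigma_1$-SAT is SAT.

**Theorem 1.3.** *For every odd $j$ there are an integer $c_j$, an $\mathrm{MSO}_2$-sentence $\varphi_j$ and a deterministic polynomial-time algorithm with the following property. Given an instance $\Phi$ of $\Sigma_j$-SAT of length $\ell$ and a graph $G$ with $\mathrm{tw}(G)\ge c_j\ell$, it computes a spanning subgraph $H$ of $G$ such that $H\models\varphi_j$ if and only if $\Phi$ is true.*

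### 1.1 Related Work

Makowsky and Mariño [MM03] proved intractability for classes of unbounded treewidth closed under topological minors. Grohe [Gro07, Conjecture 8.3] conjectured it for subgraph-closed classes whose treewidth is not polylogarithmically bounded. Classes closed under colourings were treated in [Kre12, KT10a]. These two papers and [KT10b] simulate a Turing machine on the grid-like minors of Reed and Wood [RW12]. In the absence of colours, [KT10b] also has to attach a definably ordered tree to the grid-like minor.

Two shorter routes are known. Ganian et al. [GHL+14] prove a related theorem for $\mathrm{MSO}_1$. They still use grid-like minors, and they require vertex labels and a non-uniform complexity assumption. Alternatively, as anticipated in [Kre12], one can invoke a polynomial excluded grid theorem [CC16, CT21, Haj26] and encode the instance in a wall. This moves the difficulty into a much deeper theorem, and the algorithms in [CC16, Haj26] are randomised.

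Our proof borrows several ideas.

- The search in Section 4.1 adapts the construction of highly connected sets by Diestel, Jensen, Gorbunov and Thomassen [DJGT99], and its algorithmic version for $k$-webs in [KT10a]. Leaf and Seymour [LS15] prove a related existence statement with a prescribed tree.
- The use of pendant leaves to make a subgraph definable and to encode letters comes from [KT10b].
- That addition lets monadic second-order logic define hard languages of words goes back to Lynch [Lyn82].
- Comparing two sets in a complete graph by guessing a matching is folklore.

What appears to be new is that this comparison, made with disjoint paths, can replace the grid altogether.

### 1.2 On Strongly Unbounded Treewidth

For an input of length $\ell$, the proof in [KT10b, Section 7] takes a graph whose treewidth is at least a power of $\ell$, and allows time $2^{\ell^\varepsilon}$ for constructing it. It thus measures the time in Condition 2 against the input length. Our proof of Part 1 needs no such convention, because Theorem 1.3 is linear. In Part 2 the original proof needs arbitrarily high powers of $\ell$, so the hypothesis it uses is the following.

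> $(*)$ For every integer $a\ge1$ there is $\delta<1$ such that, given $\ell$, a graph in $\mathcal C$ of treewidth at least $\ell^a$ can be constructed in time $2^{O(\ell^\delta)}$.

We read the hypothesis of Part 2 in the same way. Property $(*)$ holds if $\varepsilon$ can be taken arbitrarily small. It also holds if one polynomial $p$ serves for all $c$ and each $G_n$ is constructed in time polynomial in its size, since then $\log|G_n|<p(n)^{1/c}$.

Some such convention is needed for either proof. Put $s_i=2^{i!}$, and let $F_i$ be the clique on $s_{i+1}^2+1$ vertices with each edge subdivided $2^{s_i}$ times. Let $\mathcal C$ consist of all subgraphs of the $F_i$. For fixed $c$ and large $n$ with $s_i^2<n\le s_{i+1}^2$, the subdivided clique in $F_i$ of treewidth $\max(n,s_i^{c+1})$ satisfies Definition 1.1 for $\log^c$, with $p(n)=n^{c+1}$. Yet for $\ell=s_i$, every graph in $\mathcal C$ with fewer than $2^\ell$ vertices has treewidth at most $\ell^2$.

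So if $\varepsilon$ and $p$ may depend on $c$ arbitrarily, $(*)$ can fail, and we do not claim the conclusion of Part 2 under that reading. We then still obtain subexponential algorithms for $\Sigma_j$-SAT for every odd $j$ (Corollary 7.1), and a non-uniform conclusion for the whole hierarchy (Corollary 7.2).

### 1.3 Overview of the Proof

A CNF formula is a word. To define satisfiability on this word, monadic second-order logic lacks just one thing: it cannot tell whether two literals name the same variable. It can do so once it can test whether two intervals have equal length.

We therefore write the word along a path of $G$, using pendant leaves. We choose the path so that any two disjoint intervals of positions of equal length are joined by disjoint paths, one for each position. A formula tests two intervals by guessing such paths. No guess can pass the test wrongly, since disjoint paths define a bijection.

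Each test makes its own guess. The paths for different pairs of intervals may therefore overlap arbitrarily, and it does not matter which position is joined to which. This is why Menger's theorem suffices.

**Organisation.** Sections 2 and 3 fix notation. Section 4 finds the path and writes a word on it, and Section 5 reads the word back in $\mathrm{MSO}_2$. Section 6 defines $\Sigma_j$-SAT on words. The theorems are proved in Section 7, and Section 8 concludes.

## 2 Preliminaries

Graphs are finite and simple, $|G|$ is the number of vertices, and $[k]=\{1,\dots,k\}$. A *leaf* is a vertex of degree 1. For $C\subseteq V(G)$, the set $N(C)$ consists of the vertices outside $C$ with a neighbour in $C$. We identify components with their vertex sets. For disjoint sets $X,Y$, an *$X$–$Y$ path* has one end in $X$, the other in $Y$, and no inner vertex in $X\cup Y$. Disjoint paths are vertex-disjoint.

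A *tree-decomposition* of $G$ assigns a *bag* of vertices to each node of a tree. The ends of every edge must share a bag, and the bags containing any given vertex must form a non-empty subtree. The *treewidth* $\mathrm{tw}(G)$ is the least $t$ for which there is a tree-decomposition with bags of size at most $t+1$.

We use two classical results. The first is Menger's theorem (see [Die05]), in the form given by any maximum flow algorithm.

**Theorem 2.1.** *Given a graph and disjoint vertex sets $X,Y$, one can compute in polynomial time a vertex set $S$ meeting every $X$–$Y$ path, together with disjoint $X$–$Y$ paths $Q_s$, $s\in S$, such that $V(Q_s)\cap S=\{s\}$.*

For odd $j$, an instance of $\Sigma_j$-SAT is a formula $\exists \bar x_1\forall\bar x_2\cdots\exists\bar x_j\,\chi$ with $\chi$ in CNF. Variables are named by distinct non-empty binary strings, and we assume that $\chi$ contains a literal.

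**Theorem 2.2** ([Sto76, Wra76])**.** *Every problem in the polynomial-time hierarchy has a polynomial-time many-one reduction to $\Sigma_j$-SAT for some odd $j$.*

## 3 Monadic Second-Order Logic

**Graphs.** Formulas of $\mathrm{MSO}_2$ quantify over vertices, edges, and sets of either, and can test incidence and membership. The following are expressible in the usual way: a vertex has a given fixed degree; an edge set forms a path with given ends; and $\mathit{conn}(x,y,F)$, meaning that $x$ and $y$ are joined by a path with edges in $F$.

The problem $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ asks, for $G\in\mathcal C$ and a sentence $\varphi$, whether $G\models\varphi$. It is in XP if it can be solved in time $|G|^{g(|\varphi|)}$ for a computable $g$. We use only the consequence that each fixed sentence can be evaluated on $\mathcal C$ in polynomial time.

**Words.** A word $w=w_1\dots w_m$ is regarded as the linear order $[m]$ with one unary predicate for each letter.

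**Definition 3.1.** The logic $\mathrm{MSO}[\mathit{eq}]$ is monadic second-order logic on words with additional atomic formulas $\mathit{eq}(I,J)$. Such a formula holds if $I$ and $J$ are disjoint non-empty intervals of the same size.

## 4 Labelled Combs

### 4.1 Finding a Linked Comb

**Definition 4.1.** A *comb* with $r$ teeth consists of a path $P$, its *spine*, and disjoint paths $R_1,\dots,R_r$, its *teeth*. Each $R_i$ meets $P$ only in one of its ends, the *base* $b_i$. The spine runs from $b_1$ to $b_r$ and visits the bases in order. The other end of $R_i$ is its *tip* $t_i$. A tooth is *trivial* if it is a single vertex, which is then both base and tip. We allow the empty comb, with $r=0$.

Let $I,J\subseteq[r]$ be disjoint and of equal size. A comb in $G$ *links* $(I,J)$ if $G$ contains $|I|$ disjoint paths from $\{t_i:i\in I\}$ to $\{t_i:i\in J\}$ with no inner vertex on the comb.

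For this subsection, fix a graph $G$, an integer $k\ge1$, and a list $\mathcal L$ of pairs of disjoint, equally large subsets of $[k]$. Call a comb *good* if it has exactly $k$ teeth, none of them trivial, and links every pair in $\mathcal L$. Running times are measured in $|G|+k+|\mathcal L|$.

**Definition 4.2.** A *state* is a pair $(C,K)$ such that $G[C]$ is non-empty and connected, $K$ is a comb in $G-C$ with at most $k$ teeth, and every vertex of $N(C)$ is a base or a tip of $K$.

In particular, $|N(C)|\le2k$ in every state.

**Lemma 4.3.** *Given a state $(C,K)$, one can compute in polynomial time either*

1. *a good comb, with paths witnessing this, or*
2. *a set $Z\subseteq C$ with $1\le|Z|\le k$ and, for each component $C'$ of $G[C]-Z$, a state $(C',K')$.*

*Proof.* Delete every tooth with neither end in $N(C)$, and shorten the spine so that it again runs from the first base to the last. Then cut back to its base every tooth whose tip is not in $N(C)$. We still have a state, and now every tip lies in $N(C)$. Note also that $N(C')\subseteq N(C)\cup Z$ whenever $C'$ is a component of $G[C]-Z$.

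*Case 1: $K$ has fewer than $k$ teeth, or has a trivial tooth.* We add one vertex $v\in C$ to the comb.

- If $K$ is empty, choose any $v\in C$ and let $K'$ be the one-vertex comb $v$.
- If $K$ has a trivial tooth, extend it by an edge to some $v\in C$.
- Otherwise $K$ has $r$ teeth, all non-trivial, with $1\le r<k$. Append $R_r$ to the spine, and replace it as a tooth by the two trivial teeth $b_r$ and $t_r$. Then extend $t_r$ by an edge to some $v\in C$.

The new comb $K'$ has at most $k$ teeth and meets $C$ only in $v$. Its bases and tips include $v$ and all bases and tips of $K$. Hence outcome 2 holds with $Z=\{v\}$.

*Case 2: $K$ has exactly $k$ teeth, all non-trivial.* For each pair in $\mathcal L$, let $X$ and $Y$ be the corresponding sets of tips, and apply Theorem 2.1 in $G[C\cup X\cup Y]$. The inner vertices of the paths obtained lie in $C$. So if we get $|X|$ paths for every pair, then $K$ is good.

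Otherwise, fix a pair for which the set $S$ and the paths $Q_s$ satisfy $|S|<|X|=|Y|$, and put $Z=S\cap C$. As $S$ meets every $X$–$Y$ path in $G[C\cup X\cup Y]$,

$$\text{no component of } G[C]-Z \text{ has neighbours in both } X\setminus S \text{ and } Y\setminus S. \tag{1}$$

Both $X\setminus S$ and $Y\setminus S$ are non-empty subsets of $N(C)$, and $G[C]$ is connected. Thus (1) forces $Z\ne\varnothing$. Clearly $|Z|\le k$.

Let $C'$ be a component of $G[C]-Z$. By (1) and symmetry, assume that it has no neighbour in $X\setminus S$. For each $s\in Z$, let $x_s$ be the end of $Q_s$ in $X$. Since $s$ is the only vertex of $S$ on $Q_s$, we have $x_s\in X\setminus S$. The vertices strictly between $x_s$ and $s$ on $Q_s$, if there are any, lie in a single component of $G[C]-Z$. That component has the neighbour $x_s$, so it is not $C'$.

For each $s\in Z$, extend the tooth with tip $x_s$ along $Q_s$ up to $s$. The added vertices lie in $C\setminus C'$ and the paths $Q_s$ are disjoint, so we obtain a comb $K'$ in $G-C'$. Every vertex of $Z$ is a tip of $K'$. The only bases or tips that we have lost are the vertices $x_s$, and these are not in $N(C')$. Hence $(C',K')$ is a state. $\square$

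**Theorem 4.4.** *If $\mathrm{tw}(G)\ge3k$, then a good comb, with witnessing paths, can be computed in polynomial time.*

*Proof.* Start from the states $(C,\varnothing)$, where $C$ is a component of $G$, and apply Lemma 4.3 recursively until a good comb appears. The sets $Z$ produced are non-empty and pairwise disjoint, so the lemma is applied at most $|G|$ times.

Suppose that no good comb appears. We claim that for each state $(C,K)$ encountered, $G[C\cup N(C)]$ has a tree-decomposition with bags of size at most $3k$, one of which contains $N(C)$. Use induction on $|C|$. Take such a decomposition for each component $C'$ of $G[C]-Z$, and join its bag containing $N(C')$ to one new bag $N(C)\cup Z$. This proves the claim. Applied to the components of $G$, it gives $\mathrm{tw}(G)<3k$, a contradiction. $\square$

### 4.2 Labelling Combs

Fix an alphabet $[q]$. We represent the letter $a$ by $a$ pendant leaves.

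**Definition 4.5.** A graph $H$ *encodes* a word $w=w_1\dots w_m\in[q]^m$ if it contains a path $P$ with distinct special vertices, called *marks* and *positions* $p_1,\dots,p_m$, such that the following hold.

- **(E1)** Along $P$ we meet $w_1$ marks, then $p_1$, then $w_2$ marks, then $p_2$, and so on, and after $p_m$ we meet $q+1$ marks. Both ends of $P$ are marks.
- **(E2)** Each mark and each position is incident with exactly one edge not in $P$. The other vertices of $P$ are incident with none.
- **(E3)** The marks are exactly the vertices of $H$ adjacent to a leaf.
- **(E4)** For all disjoint intervals $I,J\subseteq[m]$ of equal size, $H$ contains $|I|$ disjoint paths from $\{p_i:i\in I\}$ to $\{p_i:i\in J\}$.

```
   o         o    o         o    o    o     leaves
   |         |    |         |    |    |
   *----p1---*----*----p2---*----*----*     P, with marks *
        |              |
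        +--------------+                    paths for (E4)
```

**Figure 1.** A graph encoding the word $12$ over the alphabet $[2]$.

**Lemma 4.6.** *Given $w\in[q]^m$ with $m\ge2$ and a graph $G$ with $\mathrm{tw}(G)\ge3(q+1)(m+1)$, one can compute in polynomial time a spanning subgraph of $G$ that encodes $w$.*

*Proof.* Let $k\le(q+1)(m+1)$ be the number of marks and positions in (E1). Label the indices $1,\dots,k$ as marks and positions in that pattern. For every two disjoint non-empty intervals of $[m]$ of equal size, put the corresponding pair of sets of position indices into $\mathcal L$. This gives at most $m^3$ pairs.

Compute a good comb by Theorem 4.4. Its spine is $P$, and its bases are the marks and positions. Let $H$ have vertex set $V(G)$ and the edges of

- the spine,
- the first edge, starting from the base, of each mark tooth,
- each position tooth, and
- all paths witnessing that the pairs in $\mathcal L$ are linked.

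Property (E1) holds by construction. The witnessing paths meet the comb only in tips of position teeth. These tips are not on $P$, because the teeth are non-trivial. This gives (E2), and shows that the second vertex of each mark tooth is a leaf of $H$.

There are no other leaves. Vertices of $P$, inner vertices of position teeth and inner vertices of witnessing paths have degree at least 2. So does the tip of each position tooth: as $m\ge2$, it is the end of a witnessing path. This gives (E3). For (E4), extend the witnessing paths along the teeth to the bases. $\square$

## 5 Defining a Labelled Comb in $\mathrm{MSO}_2$

**Lemma 5.1.** *For every $\mathrm{MSO}[\mathit{eq}]$-sentence $\psi$ over $[q]$ there is an $\mathrm{MSO}_2$-sentence $\psi^*$ such that, whenever $H$ encodes $w$, we have $H\models\psi^*$ if and only if $w\models\psi$.*

*Proof.* We define the positions, their order, their letters and the predicate $\mathit{eq}$ in $H$, by formulas that depend only on $q$. Substituting these into $\psi$ and restricting its quantifiers to positions gives $\psi^*$.

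*The path $P$.* The marks are definable by (E3). Call a path a *thread* if it starts at a mark, contains no leaf, and all its inner vertices have degree 2 in $H$. We claim that the edges of $P$ are exactly the edges of threads.

By (E2), a thread could leave $P$ only at a mark or a position. At a mark it would enter a leaf. A position would be an inner vertex of the thread, but it has degree 3. So every thread lies in $P$. Conversely, of any two consecutive special vertices on $P$ at least one is a mark, so the subpath between them is a thread. This proves the claim, and $P$ is definable.

*Positions and order.* The positions are the vertices of $P$ that have degree 3 and are not marks. By (E1), $P$ has exactly one end $z$ from which one meets $q+1$ marks before any position. For $x,y\in V(P)$, put $x\le y$ if $y$ lies on the subpath of $P$ from $x$ to $z$. Then $p_1<\dots<p_m$.

*Letters.* A position $x$ carries the letter $a\in[q]$ if exactly $a$ marks lie before $x$ and after all positions that precede $x$.

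*Equal length.* Let $I,J$ be disjoint non-empty intervals of positions, a condition definable from the order. Consider the formula

$$\exists F\subseteq E\ \Big(\forall x\in I\ \exists^{=1}y\in J\ \mathit{conn}(x,y,F)\ \wedge\ \forall y\in J\ \exists^{=1}x\in I\ \mathit{conn}(x,y,F)\Big).$$

If it holds, then $\mathit{conn}(\cdot,\cdot,F)$ is a bijection between $I$ and $J$, so $|I|=|J|$. If $|I|=|J|$, then it holds with $F$ the edge set of the paths in (E4). $\square$

## 6 Satisfiability on Words

Fix an odd $j$. We write an instance $\Phi$ of $\Sigma_j$-SAT as a word $w_\Phi$ over the alphabet

$$\{0,\,1,\,\#\}\cup\{+_i,\,-_i : i\in[j]\}.$$

Each clause is written as $\#$ followed by its literals. A literal whose variable belongs to the $i$-th quantifier block is written as its sign, $+_i$ or $-_i$, followed by the binary name of the variable. The word $w_\Phi$ is computable in polynomial time, and its length is at least 2 and at most linear in that of $\Phi$.

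**Lemma 6.1.** *There is an $\mathrm{MSO}[\mathit{eq}]$-sentence $\psi_j$ such that, for every instance $\Phi$ of $\Sigma_j$-SAT, we have $w_\Phi\models\psi_j$ if and only if $\Phi$ is true.*

*Proof.* An *occurrence* is a position carrying a sign. For an occurrence $x$, let $B_x$ be the maximal interval of binary digits directly after $x$. This interval is definable, and distinct occurrences have disjoint intervals. Two distinct occurrences $x,y$ belong to the same variable if and only if

- $\mathit{eq}(B_x,B_y)$ holds, and
- for all initial segments $I$ of $B_x$ and $J$ of $B_y$ with $\mathit{eq}(I,J)$, the last letters of $I$ and $J$ agree.

We can therefore express that a set $T$ of occurrences is *consistent*, meaning that for each variable it contains all of its occurrences or none. The consistent sets correspond exactly to the truth assignments of the variables occurring in the clauses.

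Let $\mathit{sat}(T_1,\dots,T_j)$ say that every $\#$ is followed, before any further $\#$, by a position $x$ with

$$\bigvee_{i\in[j]}\Big(\big({+_i}(x)\wedge x\in T_i\big)\vee\big({-_i}(x)\wedge x\notin T_i\big)\Big).$$

For consistent sets, this says that all clauses are true when the variables of block $i$ take their values from $T_i$. So we can take $\psi_j:=\exists T_1\forall T_2\cdots\exists T_j\ \mathit{sat}(T_1,\dots,T_j)$, with these quantifiers restricted to consistent sets. $\square$

## 7 Proof of the Main Theorem

*Proof of Theorem 1.3.* Identify the alphabet of Section 6 with $[q]$, where $q=2j+3$, and put $\varphi_j:=\psi_j^*$. Choose $c_j$ so that $3(q+1)(|w_\Phi|+1)\le c_j\ell$ for every instance $\Phi$ of length $\ell$. By Lemma 4.6 we can compute a spanning subgraph $H$ of $G$ encoding $w_\Phi$. By Lemmas 5.1 and 6.1,

$$H\models\varphi_j\iff w_\Phi\models\psi_j\iff\Phi\text{ is true}.\qquad\square$$

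*Proof of Theorem 1.2.* If $G\in\mathcal C$, then the graph $H$ of Theorem 1.3 is also in $\mathcal C$, and the XP algorithm evaluates the fixed sentence $\varphi_j$ on it in polynomial time. Hence, for each odd $j$:

> $(\dagger)$ Given an instance $\Phi$ of $\Sigma_j$-SAT and a graph $G\in\mathcal C$ with $\mathrm{tw}(G)\ge c_j|\Phi|$, we can decide $\Phi$ in time $|G|^{O(1)}$.

For Part 1, let $\Phi$ have length $\ell$ and put $n=c_j\ell$. We may assume that $\varepsilon>0$. Construct $G_n$ in time $2^{n^\varepsilon}$. It has treewidth at least $n$, and it has at most $2^{n^\varepsilon}$ vertices because it was written down in that time. By $(\dagger)$, we decide $\Phi$ in total time $2^{O(\ell^\varepsilon)}$. The case $j=1$ is Part 1.

For Part 2, let $L$ be in the polynomial-time hierarchy. By Theorem 2.2 there are an odd $j$ and an integer $a$ such that an input of length $\ell\ge2$ reduces in polynomial time to an instance $\Phi$ of $\Sigma_j$-SAT with $c_j|\Phi|\le\ell^a$. By $(*)$, we can construct $G\in\mathcal C$ with $\mathrm{tw}(G)\ge\ell^a$ in time $2^{O(\ell^\delta)}$, where $0<\delta<1$. This also bounds $|G|$, so $(\dagger)$ decides $L$ in time $2^{O(\ell^\delta)}$. $\square$

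The proof of Part 1 did not use the function $f$ or the polynomial $p$, and it only deleted edges. It therefore shows more.

**Corollary 7.1.** *Let $\mathcal C$ be closed under spanning subgraphs. Suppose that, for some $\varepsilon<1$, a graph in $\mathcal C$ of treewidth at least $n$ can be constructed from $n$ in time $2^{n^\varepsilon}$. If $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is in XP, then $\Sigma_j$-SAT is solvable in subexponential time for every odd $j$.*

Following [GHL+14], one can also supply the graph as advice. This needs no effectiveness or density assumption, and so covers the classes in Grohe's conjecture.

**Corollary 7.2.** *Let $\mathcal C$ be closed under spanning subgraphs, with treewidth not polylogarithmically bounded, and let $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ be in XP. Then for every $\delta>0$, every problem in the polynomial-time hierarchy has circuits of size $2^{\ell^\delta}$ for infinitely many input lengths $\ell$.*

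*Proof.* Choose $a$ as in the proof of Part 2. The class contains graphs $G$ of arbitrarily large treewidth with $\mathrm{tw}(G)>\log^{2a/\delta}|G|$, since finitely many exceptions could be absorbed into a larger exponent. For such a graph put $\ell=\lfloor\mathrm{tw}(G)^{1/a}\rfloor$, so that $\log|G|<(\ell+1)^{\delta/2}$. With $G$ hard-wired, the reduction and $(\dagger)$ give a circuit of size $|G|^{O(1)}$ for inputs of length $\ell$. This is at most $2^{\ell^\delta}$ when $\ell$ is large. $\square$

## 8 Conclusion

The lower bound for $\mathrm{MSO}_2$ does not depend on finding a grid. A definable path whose intervals can be compared is enough, and large treewidth provides one with only a constant-factor loss. As a result, Corollary 7.1 applies to classes whose treewidth is only about $\log^{1+\eta}n$, for any $\eta>0$. This exponent is essentially optimal: as noted in [KT10b], the examples of [MM03] yield tractable subgraph-closed classes of roughly logarithmic treewidth.

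Our length test quantifies over sets of edges. It would be interesting to know whether large cliquewidth supports a comparable test, which might give a route to lower bounds for $\mathrm{MSO}_1$ that avoids grids.
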